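\documentclass{article}
\usepackage{amsmath,amssymb,amsthm}
\numberwithin{equation}{section}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{remark}{Remark}

\newcommand{\kk}{\Bbbk}
\newcommand{\ZZ}{{\mathbb Z}}
\newcommand{\id}{{\rm id}}
\newcommand{\Mat}{{\rm M}}
\newcommand{\ga}{{\mathfrak a}}
\newcommand{\OO}{{\mathcal O}}

\title{\bf Finite Generation of Hopf Algebras\\ and of their Augmentation Ideals}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
\noindent
Finite generation of the augmentation ideal as a one-sided ideal is shown not
to imply finite generation of a Hopf algebra. Over any field of characteristic
zero we construct a residually finite-dimensional Hopf algebra with $S^4=\id$
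whose augmentation ideal is finitely generated on both sides, and which is the
union of a strictly increasing sequence of affine Hopf subalgebras. It is
obtained from Yang's matrix of a braided vector space of superdimension zero.
The fusion relation controls the augmentation ideal, and the poles of the
inverse matrix separate the Hopf subalgebras.

\medskip\noindent
{\em 2020 Mathematics Subject Classification:} 16T05, 16T25, 16S15, 16P40
\end{abstract}

\section*{Introduction}

A group is finitely generated if and only if the augmentation ideal of its
group algebra is a finitely generated right ideal. The same criterion applies
to Lie algebras, and an affine group scheme is of finite type as soon as the
ideal of its unit element is finitely generated. These facts are instances of
one statement on a Hopf algebra $H$ and its augmentation ideal
$H^+=\ker\varepsilon$. If $H$ is finitely generated as a Hopf algebra, then
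$H^+$ is a finitely generated right ideal. Conversely, finitely many generators
of $H^+$ lie in a finitely generated Hopf subalgebra $K$ with $K^+H=H^+$, and
this forces $K=H$ provided that $H$ is faithfully flat over $K$ \cite{Ta3}.
The converse therefore holds for commutative and cocommutative \cite{Ta2},
pointed \cite{Rad} and cosemisimple \cite{Chi} Hopf algebras.

Whether it holds in general is a question implicit in the work on the problem
of Wu and Zhang, who asked if every noetherian Hopf algebra is affine, that is,
finitely generated as an algebra \cite[Question 5.1]{WZ}. The finite generation
of $H^+$ is the consequence of the chain condition which lies behind Molnar's
theorem \cite{Mol}; see \cite{GZ,JZ} for later results. The strongest theorem
of this kind known to us is due to Huang, Tang, Wang and Zhang
\cite[Theorem 3.2]{HTWZ}. A Hopf algebra with bijective antipode and finitely
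generated augmentation ideal is affine if its prime radical is nilpotent and
finitely generated, and if the factor by the radical is a Goldie ring without
free subalgebras of rank two. The counterexamples to flatness of Schauenburg
\cite{Sch} and Skryabin \cite{Sk2} do not show that any such additional
hypothesis is needed for finite generation as a Hopf algebra. The former rest
on antipodes which are not bijective. In the latter the Hopf subalgebra is
finite-dimensional and is still determined by the one-sided ideal which its
augmentation ideal generates.

We show that the converse is false, even for Hopf algebras which have a
separating family of finite-dimensional representations and an antipode of
finite order. Over an arbitrary field of characteristic zero we find affine
Hopf algebras
\[
H_0\subsetneq H_1\subsetneq H_2\subsetneq\cdots
\]
whose union $H$ is residually finite-dimensional and satisfies $S^4=\id$ and
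$H^+=H_0^+H$. Thus $H^+$ is finitely generated, whereas $H$ is finitely
generated neither as an algebra nor as a Hopf algebra. The problem of Wu and
Zhang itself is not settled by this example, for we also prove that $H$ is not
noetherian. The example does show that an affirmative solution has to use more
of the chain condition than its effect on $H^+$.

The article has four chapters. Chapter \ref{prelim} fixes the notation for
multiplicative matrices. In Chapter \ref{fused} we study sequences of such
matrices in which the Kronecker product of any two neighbours preserves the
antisymmetric square of a braided vector space. Every such sequence yields a
chain of Hopf subalgebras whose augmentation ideals generate the same right
ideal. Chapter \ref{yang} supplies a model for these relations, namely Yang's
matrix \cite{Yan} at consecutive values of the spectral parameter. We need its
fusion property, which goes back to \cite{KRS}, and its crossing property,
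which is familiar from the Yangian of $\mathfrak{gl}(m|n)$ \cite{Naz}. Both are
proved in the form in which we use them. In Chapter \ref{main} we construct
$H$ and prove the main result, Theorem \ref{main-thm}.

The appendix contains the version of the Hopf image construction of Banica and
Bichon \cite{BB} which turns the model into a Hopf algebra.

\section{Preliminaries and Notations}\label{prelim}

Throughout, $\kk$ is a field of characteristic zero, and algebras are unital
$\kk$-algebras. All Hopf algebras are supposed to have a bijective antipode
$S$. Hopf subalgebras and Hopf ideals are stable under $S$ and $S^{-1}$. A Hopf
algebra is finitely generated as a Hopf algebra if some finite subset lies in
no proper Hopf subalgebra. An algebra is residually finite-dimensional if its
ideals of finite codimension have zero intersection.

Let $\Lambda$ be an algebra. The transpose of $x\in\Mat_n(\Lambda)$ is denoted
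by $x^T$, and maps are applied to matrices entry by entry. The Kronecker
product is given by $(x\otimes y)_{(a,b),(c,d)}=x_{ac}\,y_{bd}$. A subspace
$U\subset\kk^n$ is {\em invariant} for $x$ if $x\xi\in U\otimes\Lambda$ for all
$\xi\in U$. For invertible $x$ we put $x^\sharp:=(x^{-1})^T$.

\begin{definition}
A matrix $x\in\Mat_n(\Lambda)$ is {\em admissible} if there are invertible
matrices $x^{(r)}$, $r\in\ZZ$, with $x^{(0)}=x$ and
$x^{(r+1)}=(x^{(r)})^\sharp$. A square matrix $w$ over a Hopf algebra is
{\em multiplicative} if $\Delta(w_{ij})=\sum_l w_{il}\otimes w_{lj}$ and
$\varepsilon(w_{ij})=\delta_{ij}$.
\end{definition}

The matrices $x^{(r)}$ are determined by $x$, since
$x^{(r-1)}=((x^{(r)})^T)^{-1}$. They are therefore respected by algebra
morphisms. A multiplicative matrix $w$ has the inverse $S(w)$. It is admissible,
with
\begin{equation}\label{iterates}
w^{(r)}=S^r(w)\quad\text{for even }r\,,\qquad
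w^{(r)}=S^r(w)^T\quad\text{for odd }r\,.
\end{equation}
All $w^{(r)}$ are multiplicative, and their entries generate as an algebra the
smallest Hopf subalgebra which contains the entries of $w$. Direct sums,
Kronecker products and conjugates by scalar matrices of multiplicative matrices
are multiplicative.

\begin{lemma}\label{aug}
Let $K$ be the Hopf subalgebra generated by the entries of a multiplicative
matrix $y$. Then the entries of $y-1$ generate $K^+$ as a right ideal of $K$.
\end{lemma}

\begin{proof}
Let $\ga\subset K^+$ be the right ideal generated by these entries. Suppose
that $x$ is an invertible matrix over $K$ and that $x-1$ has entries in $\ga$.
Then so has $x^{-1}-1=-(x-1)x^{-1}$. Transposition preserves the condition as
well, hence it holds for every $y^{(r)}$. The elements $h\in K$ with
$h-\varepsilon(h)\in\ga$ form a subalgebra, because
\[
hh'-\varepsilon(hh')=(h-\varepsilon(h))h'+\varepsilon(h)(h'-\varepsilon(h'))\,.
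\]
This subalgebra contains the entries of all $y^{(r)}$, and so it equals $K$.
\end{proof}

Every finite subset of a Hopf algebra lies in the span of the entries of a
multiplicative matrix. Lemma \ref{aug} thus contains the easy implication
mentioned in the introduction.

\section{Fused Sequences and Augmentation Ideals}\label{fused}

In this chapter we describe a relation between two multiplicative matrices
which is strong enough to keep the second one from contributing to the
augmentation ideal.

\subsection*{The Antisymmetric Square}

Let $V=\kk^4$ with basis $e_1,\dots,e_4$ and matrix units $e_{ab}$. We set
\[
(s_1,s_2,s_3,s_4):=(1,1,-1,-1)\,,\qquad c_{aa}:=s_a\,,\qquad
c_{ab}:=1\quad\text{for }a\ne b\,.
\]
The operator $\Psi(e_a\otimes e_b):=c_{ab}\,e_b\otimes e_a$ is an involutive
braiding of diagonal type. The image of its antisymmetrizer,
\[
N:=\operatorname{Im}(1-\Psi)=\operatorname{Ker}(1+\Psi)\subset V\otimes V\,,
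\]
is the component of degree two of the exterior algebra in the sense of
\cite{Wor}. We identify $V\otimes V$ with $\Mat_4(\kk)$ through
$e_a\otimes e_b\mapsto e_{ab}$. For any vector space $X$ we then have
\[
N\otimes X=\{\xi\in\Mat_4(X)\mid \xi_{ab}+c_{ab}\,\xi_{ba}=0
\text{ for all }a,b\}\,.
\]

\begin{lemma}\label{rigid}
Let $X$ be a vector space and $\theta\in\Mat_4(X)$. If $\xi\theta\in N\otimes X$
for all $\xi\in N$, then $\theta_{ab}=\delta_{ab}\,\gamma$ for some
$\gamma\in X$.
\end{lemma}

\begin{proof}
Take three distinct indices $a,b,d$ and $\xi=e_{ab}-e_{ba}\in N$. Then
$(\xi\theta)_{ad}=\theta_{bd}$ and $(\xi\theta)_{da}=0$, which gives
$\theta_{bd}=0$. Moreover $(\xi\theta)_{ab}=\theta_{bb}$ and
$(\xi\theta)_{ba}=-\theta_{aa}$, which gives $\theta_{aa}=\theta_{bb}$.
\end{proof}

\subsection*{Fused Sequences}

\begin{definition}
A pair $(u,v)$ of $4\times4$ matrices over an algebra $\Lambda$ is {\em fused}
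if $N$ is invariant for $u\otimes v$, that is, if
\begin{equation}\label{fuse}
u\,\xi\,v^T\in N\otimes\Lambda\qquad\text{for all }\xi\in N\,.
\end{equation}
A sequence $u_0,u_1,u_2,\dots$ is fused if all pairs $(u_{m-1},u_m)$ are.
\end{definition}

For a sequence $u_0,u_1,\dots$ of multiplicative $4\times4$ matrices over a
Hopf algebra $F$ we form the multiplicative matrices
\begin{equation}\label{wy}
w_m:=u_0\otimes u_1\otimes\cdots\otimes u_m\,,\qquad
y_m:=w_m\otimes w_m^\sharp\,.
\end{equation}
The entries of $y_m$ are the products $(w_m)_{IJ}\,S((w_m)_{AB})$, where
$I,J,A,B$ run through $\{1,\dots,4\}^{m+1}$. Their span is denoted by $Y_m$,
and the Hopf subalgebra of $F$ generated by $Y_m$ is denoted by $H_m$.

\begin{proposition}\label{chain}
For $m\ge1$ we have $H_{m-1}\subset H_m$. If the sequence $u_0,u_1,\dots$ is
fused, then $H_m^+=H_{m-1}^+H_m$.
\end{proposition}

\begin{proof}
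We write $w:=w_{m-1}$ and $v:=u_m$, so that $w_m=w\otimes v$. The identity
\[
w_{IJ}\,S(w_{AB})=\sum_b w_{IJ}\,v_{1b}\,S(w_{AB}\,v_{b1})
\]
shows that $Y_{m-1}\subset Y_m$.

Now let the sequence be fused. Put $\ga:=H_{m-1}^+H_m$ and denote classes in
$X:=H_m/\ga$ by a bar. Then $\overline{fh}=\varepsilon(f)\,\overline h$ for
$f\in H_{m-1}$ and $h\in H_m$. We fix an entry $q=S((w_m)_{AB})$ of $S(w_m)$
and write $o=(1,\dots,1)$ for the first index of $w$. Since
$\sum_C S(w_{oC})\,w_{Co}=1$, we have
\[
w_{IJ}\,v_{ab}\,q=\sum_C\big(w_{IJ}\,S(w_{oC})\big)\big(w_{Co}\,v_{ab}\,q\big)\,.
\]
In each summand the first factor lies in $Y_{m-1}$ and has the counit
$\delta_{IJ}\delta_{oC}$, and the second factor lies in $Y_m$. Therefore
\begin{equation}\label{reduce}
\overline{w_{IJ}\,v_{ab}\,q}=\delta_{IJ}\,\eta_{ab}\,,\qquad\text{where}\quad
\eta_{ab}:=\overline{w_{oo}\,v_{ab}\,q}\,.
\end{equation}

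Let $t:=(u_0)_{11}\cdots(u_{m-2})_{11}$, with $t=1$ if $m=1$. Then
$t\,(u_{m-1})_{ac}$ is the entry of $w$ with the indices $(1,\dots,1,a)$ and
$(1,\dots,1,c)$. For $\xi\in N$ the matrix $t\,(u_{m-1}\,\xi\,v^T)\,q$ has the
entries
\[
\sum_{c,d}\xi_{cd}\;t\,(u_{m-1})_{ac}\,v_{bd}\,q\ \in Y_m\,,
\]
and by \eqref{fuse} it belongs to $N\otimes Y_m$. By \eqref{reduce} its class
is $\xi\eta^T$. Hence $\xi\eta^T\in N\otimes X$ for all $\xi\in N$, and Lemma
\ref{rigid} gives $\eta_{ab}=\delta_{ab}\,\gamma_{AB}$ with an element
$\gamma_{AB}\in X$ which depends only on $A$ and $B$. In terms of the indices
of $w_m$, equation \eqref{reduce} now reads
\[
\overline{(w_m)_{IJ}\,S((w_m)_{AB})}=\delta_{IJ}\,\gamma_{AB}\,.
\]
Setting $A=J$ and summing over $J$ we obtain
$\gamma_{IB}=\delta_{IB}\,\overline1$. So all entries of $y_m-1$ lie in $\ga$.
Lemma \ref{aug} yields $H_m^+\subset\ga$, and the opposite inclusion is clear.
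\end{proof}

Nothing so far prevents the chain $H_0\subset H_1\subset\cdots$ from being
constant. It is constant whenever the $H_m$ belong to one of the classes with
faithful flatness listed in the introduction. We need a fused sequence in which
every $u_m$ brings something new.

\section{Yang's Matrix}\label{yang}

Let $z$ be an indeterminate. We work over the algebra
\[
\Lambda:=\Mat_4(R)\,,\qquad
R:=\kk\big[z,(z-j)^{-1}\mid j\in\ZZ\big]\subset\kk(z)\,.
\]
The evaluations of $z$ at non-integral rational numbers show that $\Lambda$ is
residually finite-dimensional. A $4\times4$ matrix $x$ over $\Lambda$ is
identified with the operator $\sum_{a,b}e_{ab}\otimes x_{ab}$ on
$V\otimes V\otimes R$. Thus $x^T$ is the transpose in the first tensor factor
only, and scalar matrices act on the first tensor factor. We use the operators
\[
P:=\sum_{a,b}e_{ab}\otimes e_{ba}\,,\qquad
G:=\sum_{a,b}c_{ab}\,e_{aa}\otimes e_{bb}\,,\qquad
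Q:=P^T=\sum_{a,b}e_{ab}\otimes e_{ab}\,.
\]
They satisfy $P^2=G^2=1$ and $PG=GP=\Psi$.

\begin{definition}
For $x\in z+\ZZ$ we define $L(x):=G+x^{-1}P\in\Mat_4(\Lambda)$ and
$g(x):=1-x^{-2}$.
\end{definition}

The element $g(x)=(x-1)(x+1)x^{-2}$ is a unit of $R$, and
$L(x)^{-1}=g(x)^{-1}(G-x^{-1}P)$. With $G_a:=\sum_b c_{ab}\,e_{bb}$ the entries
are
\begin{equation}\label{entries}
L(x)_{ab}=\delta_{ab}\,G_a+x^{-1}e_{ba}\,,\qquad
\big(L(x)^{-1}\big)_{ab}=g(x)^{-1}\big(\delta_{ab}\,G_a-x^{-1}e_{ba}\big)\,.
\end{equation}
Note that $G_1=G_2=1$.

\subsection*{Fusion}

\begin{proposition}\label{fusion}
The pair $\big(L(x),L(x-1)\big)$ is fused.
\end{proposition}

\begin{proof}
Let $x'\in z+\ZZ$. The Kronecker product $L(x)\otimes L(x')$ is the operator
$L_{13}(x)L_{23}(x')$ on three copies of $V$. It leaves $N$ invariant if and
only if $(1+\Psi_{12})L_{13}(x)L_{23}(x')(1-\Psi_{12})=0$. From
$xL(x)=P(1+x\Psi)$ we get
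\[
xx'\,L_{13}(x)L_{23}(x')=P_{13}P_{23}\,(1+x\Psi_{12})(1+x'\Psi_{23})\,.
\]
Since $\Psi_{12}P_{13}P_{23}=P_{13}P_{23}\Psi_{23}$, the condition amounts to
the vanishing of
\[
(1+\Psi_{23})\big(1+x\Psi_{12}+x'\Psi_{23}+xx'\Psi_{12}\Psi_{23}\big)
(1-\Psi_{12})\,.
\]
The braid relation gives
$(1+\Psi_{23})\Psi_{12}\Psi_{23}=\Psi_{12}\Psi_{23}(1+\Psi_{12})$, so the term
with $xx'$ is zero. The other three terms add up to
$(1-x+x')(1+\Psi_{23})(1-\Psi_{12})$, which is zero for $x'=x-1$.
\end{proof}

\subsection*{Crossing}

Let $D$ be the scalar matrix ${\rm diag}(s_1,\dots,s_4)$. The next proposition
is the place where the condition $s_1+\dots+s_4=0$ enters. For other signs the
operation $x\mapsto x^{\sharp\sharp}$ would shift the spectral parameter.

\begin{proposition}\label{crossing}
The matrix $L(x)$ is admissible, and $L(x)^{(2)}=g(x)\,D\,L(x)\,D$.
\end{proposition}

\begin{proof}
We have $L(x)^\sharp=g(x)^{-1}(G-x^{-1}Q)$. Because
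$QGQ=(s_1+\dots+s_4)\,Q=0$, the inverse of $G-x^{-1}Q$ is $G+x^{-1}GQG$. Now
$GQG=\sum_{a,b}s_as_b\,e_{ab}\otimes e_{ab}$, hence $(GQG)^T=DPD$. Together
with $G^T=G=DGD$ this gives $L(x)^{\sharp\sharp}=g(x)\,D\,L(x)\,D$. The unit
$g(x)$ is central in $\Lambda$. Therefore the matrices
\[
L(x)^{(2r)}:=g(x)^r\,D^r L(x)\,D^r\,,\qquad
L(x)^{(2r+1)}:=g(x)^{-r}\,D^r L(x)^\sharp\,D^r
\]
for $r\in\ZZ$ form the sequence required for admissibility.
\end{proof}

\section{An Infinite Chain of Hopf Subalgebras}\label{main}

We apply Proposition \ref{image} of the appendix to the admissible matrices
$L(z-j)$, $j\ge0$. It provides a residually finite-dimensional Hopf algebra $F$
over $\kk$, multiplicative matrices $u_0,u_1,\dots$ over $F$, and an algebra
morphism
\[
\pi:F\to\Lambda\,,\qquad\pi(u_j)=L(z-j)\,.
\]
By Propositions \ref{fusion} and \ref{image}.1 the sequence $u_0,u_1,\dots$ is
fused. We define $y_m$, $Y_m$ and $H_m$ as in Chapter \ref{fused}, and we put
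\[
H:=\bigcup_{m\ge0}H_m\,.
\]
Equation \eqref{iterates} and Proposition \ref{crossing} give
\begin{equation}\label{S2}
\begin{split}
\pi\big(S^2(u_j)\big)&=g(z-j)\,D\,\pi(u_j)\,D\,,\\
\pi\big(S^3(u_j)\big)&=g(z-j)^{-1}\,D\,\pi\big(S(u_j)\big)\,D\,,
\end{split}
\end{equation}
where the second identity is obtained by inverting the first.

\subsection*{The Antipode}

\begin{lemma}\label{affine}
The automorphism $S^2$ multiplies each entry of $y_m$ by a sign. The algebra
$H_m$ is generated by the finite-dimensional space $Y_m+S(Y_m)$, and $S^4=\id$
on $H_m$.
\end{lemma}

\begin{proof}
An entry of $y_m$ is a product which contains, for every $j\le m$, exactly one
entry of $u_j$ and one entry of $S(u_j)$. When $\pi\circ S^2$ is applied to it,
the central factors in \eqref{S2} cancel. Hence the multiplicative matrices
$S^2(y_m)$ and $\hat D\,y_m\,\hat D$, with $\hat D:=D^{\otimes(2m+2)}$, have the
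same image under $\pi$. By Proposition \ref{image}.2 they are equal. This is
the first statement. It implies that $S^r(Y_m)$ is $Y_m$ or $S(Y_m)$ for every
$r\in\ZZ$, and that $S^4$ is the identity on both spaces. The other statements
follow.
\end{proof}

\subsection*{Poles}

\begin{lemma}\label{poles}
For every $m\ge0$ we have $H_m\ne H_{m+1}$.
\end{lemma}

\begin{proof}
Let $\OO\subset\kk(z)$ be the ring of rational functions without a pole at
$z=m+2$. For $0\le j\le m$ the value of $z-j$ at this point is an integer
$\ge2$, so $z-j$ and $g(z-j)$ are units of $\OO$. By \eqref{entries} and
\eqref{S2} the morphism $\pi$ maps the entries of $u_j$, $S(u_j)$ and
$S^2(u_j)$ into $\Mat_4(\OO)$. The spaces $Y_m$ and $S(Y_m)$ are spanned by
products of these entries. Lemma \ref{affine} therefore gives
\begin{equation}\label{regular}
\pi(H_m)\subset\Mat_4(\OO)\,.
\end{equation}

Put $t:=(u_0)_{11}\cdots(u_m)_{11}$ and $v:=u_{m+1}$, and consider
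\[
h:=t\,v_{11}\,S(t\,v_{12})=t\,v_{11}\,S(v_{12})\,S(t)\ \in Y_{m+1}\,.
\]
The diagonal matrices
\[
\pi(t)=\prod_{j=0}^m\Big(1+\frac{e_{11}}{z-j}\Big)\,,\qquad
\pi(S(t))=\prod_{j=0}^m g(z-j)^{-1}\Big(1-\frac{e_{11}}{z-j}\Big)
\]
are invertible in $\Mat_4(\OO)$. With $x:=z-m-1$ we find from \eqref{entries}
\[
\pi\big(v_{11}\,S(v_{12})\big)
=-g(x)^{-1}\Big(1+\frac{e_{11}}x\Big)\frac{e_{21}}x
=-\frac{x}{x^2-1}\;e_{21}\,.
\]
This has a pole at $x=1$, that is, at $z=m+2$. Hence
$\pi(h)\notin\Mat_4(\OO)$, and $h\notin H_m$ by \eqref{regular}.
\end{proof}

We can now prove the main theorem.

\begin{theorem}\label{main-thm}
Let $\kk$ be a field of characteristic zero. The Hopf algebra $H$ has the
following properties.
\begin{enumerate}
\item
$H$ is residually finite-dimensional, and its antipode satisfies $S^4=\id$.
\item
$H^+$ is finitely generated both as a right ideal and as a left ideal. As a
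right ideal it is generated by the elements
\[
(u_0)_{ab}\,S\big((u_0)_{cd}\big)-\delta_{ab}\,\delta_{cd}\,,\qquad
1\le a,b,c,d\le4\,.
\]
\item
$H$ is the union of the strictly increasing sequence of affine Hopf subalgebras
$H_m$, and $H_m^+H=H^+$ for all $m$. In particular $H$ is finitely generated
neither as an algebra nor as a Hopf algebra.
\end{enumerate}
\end{theorem}

\begin{proof}
Since $H$ is a subalgebra of $F$, it is residually finite-dimensional. The
identity $S^4=\id$ and the affineness of the $H_m$ are Lemma \ref{affine}.

Proposition \ref{chain} gives $H_m^+=H_0^+H_m$ by induction on $m$. Taking the
union we obtain $H^+=H_0^+H$, and consequently $H^+=H_m^+H$ for all $m$. By
Lemma \ref{aug} the right ideal $H_0^+$ of $H_0$ is generated by the entries of
$y_0-1$, which are the elements listed in the second statement. They therefore
generate $H^+$ as a right ideal of $H$. The antipode is an anti-automorphism
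which preserves $H^+$, so their images under $S$ generate $H^+$ as a left
ideal.

The sequence $H_m$ increases strictly by Lemma \ref{poles}. Every finite subset
of $H$ thus lies in a proper Hopf subalgebra.
\end{proof}

A subbialgebra $A$ of a Hopf algebra $B$ satisfies $A^+B=B^+$ if and only if
the multiplication $B\otimes_AB\to B$ is bijective, that is, if and only if the
inclusion is an epimorphism of rings \cite[Lemma 1.2]{HTWZ}. This allows us to
express the theorem in terms of modules and differential calculi.

\begin{corollary}
The inclusion $H_0\subset H$ is an epimorphism of rings. An $H$-module
structure on a vector space is determined by the action of a fixed finite
subset of $H$. The universal first order differential calculus
$\Omega^1:=\operatorname{Ker}(H\otimes H\to H)$ is a finitely generated
$H$-bimodule.
\end{corollary}

\begin{proof}
The first statement follows from $H_0^+H=H^+$. The second one holds for any
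finite set of algebra generators of $H_0$. If $f$ runs through such a set, the
elements $1\otimes f-f\otimes1$ generate a sub-bimodule of $H\otimes H$ with
the quotient $H\otimes_{H_0}H\cong H$. This sub-bimodule is therefore
$\Omega^1$.
\end{proof}

\begin{remark}
The proof of Lemma \ref{poles} shows that the algebras $\pi(H_m)$ increase
strictly as well. So $H$ has a factor algebra $\pi(H)\subset\Mat_4(\kk(z))$
which satisfies a polynomial identity and is not affine.
\end{remark}

\begin{remark}
The argument for the converse recalled in the introduction breaks down at every
step of the chain. Since $H_m\subset H_{m+1}$ is a proper epimorphic
subalgebra, the nonzero $H_m$-bimodule $H_{m+1}/H_m$ vanishes after tensoring
with $H_{m+1}$ on either side. Hence $H_{m+1}$ is not faithfully flat over
$H_m$.
\end{remark}

\subsection*{The Ascending Chain Condition}

It remains to compare the example with the problem of Wu and Zhang.

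\begin{proposition}\label{nonnoeth}
The algebra $H$ is neither left nor right noetherian.
\end{proposition}

\begin{proof}
Because of the antipode it suffices to consider left ideals. Let $\bar\kk$ be
an algebraic closure of $\kk$. For $\zeta\in\bar\kk\setminus\ZZ$ the morphism
$\pi$, followed by the evaluation $z\mapsto\zeta$, turns $\bar\kk^4$ into an
$F$-module $V_\zeta$. Let $p$ be a monic polynomial whose roots
$\zeta_1,\dots,\zeta_n$ are not integers. We consider the vector
$e:=e_1\otimes\cdots\otimes e_1$ in the tensor product
$V_{\zeta_1}\otimes\cdots\otimes V_{\zeta_n}$ over $\bar\kk$.

By \eqref{entries} the entry $(a,b)$ of $L(x)^{\pm1}$ annihilates $e_1$ if
$a\ne b$ and $a\ne1$. The iterated coproduct of a diagonal entry of $u_j$ or of
$S(u_j)$ is a sum over closed paths of indices. A closed path which is not
constant has a step $(a,b)$ of this kind, so only the constant path contributes
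to the action on $e$. We obtain
\[
(u_j)_{22}\,e=e\,,\qquad
S\big((u_j)_{11}\big)\,e=\prod_{i=1}^n\frac{\zeta_i-j}{\zeta_i-j+1}\;e
=\frac{p(j)}{p(j-1)}\;e\,.
\]
Consequently the element
\[
h_l:=(u_0)_{22}\cdots(u_l)_{22}\;S\big((u_0)_{11}\cdots(u_l)_{11}\big)\ \in Y_l
\]
multiplies $e$ by $p(l)/p(-1)$. For given $m\ge0$ we choose
$p(\tau)=\frac12+\prod_{j=-1}^m(\tau-j)$, which has no integral root. Then
$h_le=e$ for $0\le l\le m$, whereas $h_{m+1}e\ne e$. Hence the left ideals
$\sum_{l\le m}H(h_l-1)$ increase strictly with $m$.
\end{proof}

The problem of Wu and Zhang thus stays open. Theorem \ref{main-thm} shows that
the finite generation of the augmentation ideal cannot decide it, even in
combination with residual finite-dimensionality and an antipode of finite
order. Our construction depends on the vanishing of the superdimension, which
introduces the signs in Lemma \ref{affine}. We do not know whether an example
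with $S^2=\id$ exists in characteristic zero.

\appendix
\section{Appendix}

We collect the facts on Hopf images which were used in Chapter \ref{main}. The
construction is that of \cite{BB}, adapted to bijective antipodes. The use of
block triangular matrices over a weakly finite ring follows \cite{Sk1}.

\begin{lemma}\label{rfd}
Subalgebras, direct products, opposites and finite tensor products of
residually finite-dimensional algebras are residually finite-dimensional. Over
such an algebra the inverse of an invertible block triangular matrix with two
square diagonal blocks is block triangular of the same shape.
\end{lemma}

\begin{proof}
In the first statement only tensor products need an argument. A nonzero element
of $\Lambda\otimes\Lambda'$ lies in $U\otimes U'$ with finite-dimensional
subspaces $U$ and $U'$. Choose ideals $\ga$ and $\ga'$ of finite codimension
which meet $U$ and $U'$ trivially. Then the element has a nonzero image in
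$\Lambda/\ga\otimes\Lambda'/\ga'$.

For square matrices over a residually finite-dimensional algebra, $\alpha'\alpha=1$
implies $\alpha\alpha'=1$, since this is so over every finite-dimensional
factor. Suppose that
$\left(\begin{smallmatrix}\alpha'&\beta'\\ \gamma'&\delta'\end{smallmatrix}\right)$
is the inverse of
$\left(\begin{smallmatrix}\alpha&\beta\\ 0&\delta\end{smallmatrix}\right)$.
Then $\alpha'\alpha=1$ and $\gamma'\alpha=0$. So $\alpha$ is invertible and
$\gamma'=0$. The lower triangular case follows by exchanging the blocks.
\end{proof}

\begin{proposition}\label{image}
Let $\Lambda$ be a residually finite-dimensional algebra and let $(L_j)$ be a
family of admissible matrices over $\Lambda$. Then there are a residually
finite-dimensional Hopf algebra $F$, multiplicative matrices $u_j$ over $F$ and
an algebra morphism $\pi:F\to\Lambda$ with $\pi(u_j)=L_j$, such that the
following holds for all multiplicative $n\times n$ matrices $w,w'$ over $F$.
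\begin{enumerate}
\item
Every subspace of $\kk^n$ which is invariant for $\pi(w)$ is invariant for $w$.
\item
If $\pi(w)=\pi(w')$, then $w=w'$.
\end{enumerate}
\end{proposition}

\begin{proof}
Let $E$ be the algebra generated by the entries of matrices $u_j^{(r)}$,
$r\in\ZZ$, of the size of $L_j$, subject to the relations which make
$(u_j^{(r+1)})^T$ a two-sided inverse of $u_j^{(r)}$. It is a Hopf algebra in
which all $u_j^{(r)}$ are multiplicative and $S(u_j^{(r)})=(u_j^{(r+1)})^T$,
namely the free Hopf algebra with bijective antipode on the matrices
$u_j:=u_j^{(0)}$ \cite{Ta1,Sch}. By admissibility there is an algebra morphism
$\rho:E\to\Lambda$ with $\rho(u_j^{(r)})=L_j^{(r)}$.

For a finite sequence ${\bf r}=(r_1,\dots,r_l)$ of integers we put
\[
\rho_{\bf r}:=(\rho S^{r_1}\otimes\cdots\otimes\rho S^{r_l})\circ\Delta_l\,,
\]
where $\Delta_l:E\to E^{\otimes l}$ is the iterated coproduct. For the empty
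sequence we set $\rho_\emptyset:=\varepsilon$. Each $\rho_{\bf r}$ is an algebra
morphism into a tensor product of copies of $\Lambda$ and $\Lambda^{\rm op}$.
Let $\ga$ be the intersection of the kernels of all $\rho_{\bf r}$.

The common kernel of the maps $\rho_{\bf r}\otimes\rho_{\bf r'}$ is
$\ga\otimes E+E\otimes\ga$, and $(\rho_{\bf r}\otimes\rho_{\bf r'})\circ\Delta$
is the morphism which belongs to the concatenation of ${\bf r}$ and ${\bf r'}$.
So $\ga$ is a bi-ideal. The map $\rho_{\bf r}\circ S^{\pm1}$ has the same kernel
as the morphism which belongs to $(r_l\pm1,\dots,r_1\pm1)$. So $\ga$ is a Hopf
ideal. It lies in $\ker\rho$, and it contains every Hopf ideal with this
property, because such an ideal is annihilated by all $\rho_{\bf r}$. We define
$F:=E/\ga$ and let $\pi$ be induced by $\rho$. Then $F$ is residually
finite-dimensional by Lemma \ref{rfd}, and $\ker\pi$ contains no nonzero Hopf
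ideal.

To prove the first statement we may conjugate $w$ by a scalar matrix and assume
that the subspace is spanned by the first $d$ basis vectors. Let $C$ be the
span of the entries $w_{il}$ with $i>d\ge l$. It is a coideal, and we have to
show that $C=0$. By assumption $\pi(w)$ is block upper triangular. The matrices
$\pi(w^{(r)})=\pi(w)^{(r)}$ arise from it by inversions and transpositions. By
Lemma \ref{rfd} they are block upper triangular for even $r$ and block lower
triangular for odd $r$. In view of \eqref{iterates} this means that
$\pi(S^r(C))=0$ for all $r\in\ZZ$. The coideals $S^r(C)$ generate a Hopf ideal
contained in $\ker\pi$. Hence $C=0$.

The second statement is the first one for the matrix $w\oplus w'$ and the
diagonal subspace of $\kk^n\oplus\kk^n$.
\end{proof}

\end{document}
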